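\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\lt}{lt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
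\numberwithin{equation}{section}

\begin{document}

\title{Semisimple Hopf actions on quantum tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a semisimple Hopf algebra over an algebraically closed field of characteristic zero. We show that every inner-faithful action of $H$ on a quantum torus is monomial, and that such an action exists if and only if $H$ is a cocentral extension of a group algebra by the group algebra of an abelian group. We also determine which quantum tori admit a semisimple Hopf action that does not come from a group. Artamonov conjectured that every finite-dimensional Hopf algebra acts inner-faithfully on a quantum torus. The conjecture fails for the dual of $\kk S_3$, and its weaker form, for quotient division rings of quantum tori, fails for the dual of $\kk S_4$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\kk$ be an algebraically closed field of characteristic zero. Given a lattice $M\cong\ZZ^n$ and an alternating bicharacter $q:M\times M\to\kk^\times$, the \emph{quantum torus} $T_q$ has a basis of monomials $x^m$, for $m\in M$, with $x^mx^{m'}=q(m,m')x^{m'}x^m$. It is a noetherian domain, and we write $D_q$ for its quotient division ring. The units of $T_q$ are the nonzero multiples of monomials, so every automorphism of $T_q$ permutes the lines $\kk x^m$ according to an element of $\GL(M)$. Every finite group acts faithfully on some quantum torus, by permuting commuting variables.

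For a Hopf algebra $H$, the natural replacement for a faithful action is an \emph{inner-faithful} one, that is, an action annihilated by no nonzero Hopf ideal. Elements of $H$ need not send units to units, so the description of automorphisms has no evident analog. In 2005 Artamonov proposed that Hopf actions on quantum tori are as plentiful as possible.

\begin{conjecture}[{\cite[Conjecture 0.1]{Art}, as recorded in \cite{CE}}]\label{conj}
Every finite-dimensional Hopf algebra acts inner-faithfully on some quantum torus.
\end{conjecture}

An action on $T_q$ extends to $D_q$, and Etingof and Negron \cite{EN} record the conjecture in the weaker form that asks only for an action on some $D_q$. Cuadra and Etingof \cite{CE} ask whether the parameters can also be taken to be roots of unity.

The known restrictions depend on the parameters. Etingof and Walton showed that semisimple Hopf actions on commutative domains come from groups \cite{EW1}. They proved the same for $T_q$ and $D_q$ when the algebraic group generated by the tuple of parameters has a component group of order prime to $(\dim H)!$ \cite[Theorem 4.1 and Proposition 5.4]{EW2}. These results do not exclude any Hopf algebra from Conjecture \ref{conj}, where $q$ may be chosen freely. In the other direction, the dual of every finite group algebra acts inner-faithfully on a division algebra that is finite over its center \cite{CE}, and so do many pointed Hopf algebras \cite{EN}. Pansera \cite{Pan} constructed actions of his Hopf algebras $H_{2n^2}$ on skew polynomial rings. Ferraro, Kirkman, Moore and Won \cite{FKMW} treated these together with Masuoka's families $\cA_{4m}$ and $\cB_{4m}$ \cite{Mas}. Their method is to detect inner-faithfulness of a module $V$ from its tensor powers, and then to find the relations of an algebra generated by $V$ by decomposing $V\otimes V$.

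We use that method to construct actions on quantum tori, and we prove that the Hopf algebras it reaches are the only semisimple ones that act. A \emph{grading} of $H$ by a finite group $\Phi$ will mean a decomposition $H=\bigoplus_{\sigma\in\Phi}H_\sigma$ into nonzero subcoalgebras with $H_\sigma H_\tau\subseteq H_{\sigma\tau}$. Our first result extends the description of automorphisms to Hopf actions, with no assumption on $q$ and no linearity assumption on the action.

\begin{theorem}\label{thm:monomial}
Let a semisimple Hopf algebra $H$ act inner-faithfully on $T_q$. Then $H$ has a grading by a finite subgroup $\Phi\subseteq\GL(M)$ such that
\[
H_\sigma\cdot x^m=\kk x^{\sigma m}\qquad\text{for all }\sigma\in\Phi\text{ and }m\in M.
\]
\end{theorem}

It follows that the existence of an action is decided by the fusion rules of the $H$-comodules.

\begin{theorem}\label{thm:whichH}
For a semisimple Hopf algebra $H$ the following are equivalent.
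\begin{enumerate}
\item $H$ acts inner-faithfully on a quantum torus.
\item $H$ has a grading in which $H_1$ is the group algebra of an abelian group.
\item For every simple $H$-comodule $V$, the comodule $V\otimes V^*$ is a direct sum of one-dimensional comodules, and the grouplike elements that arise in this way, as $V$ varies, commute with one another.
\item $H$ acts faithfully on a quantum torus of rank $\dim H$ whose parameters are roots of unity.
\end{enumerate}
\end{theorem}

Condition (2) says that there is a cocentral exact sequence $\kk\to\kk P\to H\to\kk\Phi\to\kk$ with $P$ abelian. For the dual $\kk^G$ of a group algebra it says that $G$ is nilpotent of class at most two. Hence $\kk^{S_3}$ is a counterexample to Conjecture \ref{conj}.

For a fixed torus, we replace the sufficient condition of \cite{EW2} by an exact criterion. Write $q^\sigma(m,m')=q(\sigma m,\sigma m')$.

\begin{theorem}\label{thm:whichq}
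The quantum torus $T_q$ admits an inner-faithful action of a semisimple Hopf algebra that is not a group algebra if and only if there is $\sigma\in\GL(M)$ of finite order such that the bicharacter $q^\sigma/q$ is nontrivial and has finite order.
\end{theorem}

More Hopf algebras act on the division rings $D_q$ than on the tori. The weaker form of the conjecture is nevertheless false as well.

\begin{theorem}\label{thm:fractions}
If $\kk^G$ acts inner-faithfully on $D_q$, for a finite group $G$, then $G$ is metabelian. In particular $\kk^{S_4}$ acts inner-faithfully on no $D_q$.
\end{theorem}

The table shows, for some familiar Hopf algebras, whether an inner-faithful action exists for a suitable $q$ (see Corollary \ref{cor:examples} and Remark \ref{rem:table}).

\begin{center}
\vspace*{.1in}
\begin{tabular}{|c|c|c|}
\hline
Hopf algebra & On some $T_q$ & On some $D_q$\\
\hline\hline
$\kk G$ & yes & yes\\
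\hline
$H_{2n^2}$ & yes & yes\\
\hline
$\cA_{4m}$ and $\cB_{4m}$, $m\geq 3$ & no & yes\\
\hline
$\kk^{S_3}$ & no & yes\\
\hline
$\kk^{S_4}$ & no & no\\
\hline
\end{tabular}
\vspace*{.1in}
\end{center}

The main work is the proof of Theorem \ref{thm:monomial} when $q$ has finite order. We first show that the Galois closure of the center of $T_q$ over the central invariants is an \'etale cover of a torus, and hence a torus itself. Its Galois group supplies $\Phi$. A rigidity argument turns $\Phi$ into a grading of $H$, and an estimate with valuations shows that the action is monomial. General $q$ is handled by reduction modulo $p$, as in the work of Cuadra, Etingof and Walton \cite{CEW,EW2}.

Section \ref{sec:background} collects background, and Section \ref{sec:division} concerns division algebras that are finite over their centers. Theorem \ref{thm:monomial} is proved for roots of unity in Section \ref{sec:roots} and in general in Section \ref{sec:modp}. Theorems \ref{thm:whichH} and \ref{thm:whichq} are proved in Section \ref{sec:classification}, and Theorem \ref{thm:fractions} in Section \ref{sec:fractions}.

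\section{Background}\label{sec:background}

In Sections \ref{sec:background}--\ref{sec:roots} the algebraically closed field $\kk$ may have positive characteristic. All Hopf algebras are finite-dimensional, and we write $\Delta(h)=\sum h_{(1)}\otimes h_{(2)}$. In characteristic zero, $H$ is semisimple if and only if $H^*$ is, and then $S^2=\id$ \cite{LR1,LR2}.

\subsection{Quantum tori}\label{sec:tori}

Choose a bicharacter $c$ of $M$ with $c(m,m')/c(m',m)=q(m,m')$. The multiplication of $T_q$ is $x^mx^{m'}=c(m,m')x^{m+m'}$. A different choice of $c$ only rescales the monomials.

We call an additive map $v:M\otimes\QQ\to\mathbb{R}$ \emph{generic} if it is injective. Such a map defines a valuation on $T_q$ by
\[
v\Big(\sum\lambda_mx^m\Big)=\min\{v(m):\lambda_m\neq0\},
\]
and this valuation extends to $D_q$. Taking the term of least value extends to a group homomorphism $\lt:D_q^\times\to T_q^\times$.

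Suppose that $q$ has finite order, and let $M_0=\{m:q(m,-)=1\}$. The center of $T_q$ is spanned by the $x^m$ with $m\in M_0$ and is a Laurent polynomial ring. Over it, $T_q$ is free and Azumaya of rank $[M:M_0]=d^2$. The integer $d$ is invertible in $\kk$, because $M/M_0$ embeds in $\Hom(M,\kk^\times)$.

\subsection{Inner-faithful actions}

An action of $H$ on an algebra $A$ is the same as a coaction $\rho:A\to A\otimes H^*$ that is an algebra map. The two are related by $h\cdot a=(\id\otimes h)\rho(a)$. The \emph{coefficients} of the action are the elements $(f\otimes\id)\rho(a)\in H^*$, for $a\in A$ and $f\in\Hom(A,\kk)$.

A module is inner-faithful exactly when its tensor algebra is faithful; see \cite[Theorem 1.4]{FKMW} and \cite{PQ}. We use this criterion in its dual form.

\begin{lemma}\label{lem:IF}
An action is inner-faithful if and only if its coefficients generate $H^*$ as an algebra.
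\end{lemma}

\begin{proof}
The coefficients span a subcoalgebra, so they generate a subbialgebra of $H^*$. This is a Hopf subalgebra, since it is finite-dimensional. Its annihilator in $H$ is the largest Hopf ideal that annihilates the module.
\end{proof}

We also need the following theorem of Skryabin and Van Oystaeyen.

\begin{theorem}[{\cite[Theorem 2.2]{SV}}]\label{thm:SV}
If an $H$-module algebra has an artinian classical quotient ring, then the action extends to that ring.
\end{theorem}

\subsection{Gradings of Hopf algebras}\label{sec:gradings}

Given a grading of $H$ by $\Phi$, let $e_\sigma\in H^*$ agree with $\epsilon$ on $H_\sigma$ and vanish on the other components. The $e_\sigma$ are nonzero orthogonal central idempotents with sum $1$, and
\begin{equation}\label{eq:grading}
\Delta(e_\upsilon)=\sum_{\sigma\tau=\upsilon}e_\sigma\otimes e_\tau .
\end{equation}
Conversely, every such family comes from the grading $H_\sigma=(e_\sigma H^*)^*$. The $e_\sigma$ span a Hopf subalgebra $\kk^\Phi$ of $H^*$, so $1\in H_1$ and $S(H_\sigma)=H_{\sigma^{-1}}$.

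If $h\in H_\sigma$ has $\epsilon(h)=1$, then $1=\sum S(h_{(1)})h_{(2)}\in H_{\sigma^{-1}}H_\sigma$. Hence $H$ is strongly graded, and $H_\sigma\cdot a\neq0$ for every nonzero element $a$ of an $H$-module.

\section{Actions on central division algebras}\label{sec:division}

The following assumptions are in force in this section and the next.

\begin{hypothesis}\label{hyp}
$H$ is a semisimple Hopf algebra of dimension $N$ with $S^2=\id$, and the characteristic of $\kk$ is zero or greater than $N$.
\end{hypothesis}

Let $H$ act on a division algebra $D$ of dimension $d^2$ over its center $F$, where $d$ is invertible in $\kk$. Put $K=F\cap D^H$. This is a field, and the action is $K$-linear. We regard $D\otimes H^*$ as an algebra over $F=F\otimes1$.

\subsection{Central invariants}

Integrality over the central invariants is due to Etingof \cite{Eti}. We need a bound on the degree, so we give a direct proof.

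\begin{lemma}\label{lem:finite}
For $z\in F$, the minimal polynomial $f$ of $\rho(z)$ over $F$ lies in $K[t]$ and satisfies $f(z)=0$. The extension $F/K$ is separable of degree at most $N$.
\end{lemma}

\begin{proof}
Let $C$ be the commutative $F$-subalgebra of $D\otimes H^*$ generated by $\rho(F)$. It commutes with $\rho(D)$, which is central simple over $\rho(F)$. Hence $C\otimes_{\rho(F)}\rho(D)$ embeds in $D\otimes H^*$, and $d^2\dim_FC\leq d^2N$. Thus $f=\sum_{i=0}^nc_it^i$ has degree $n\leq N$.

Choose an $F$-basis $\{b_\alpha\}$ of $D$, and set
\[
w_i=\big((b_\alpha\otimes1)\rho(z)^i\big)_\alpha\in(D\otimes H^*)^{d^2}.
\]
Since $D\otimes_FD^{\mathrm{op}}\cong\End_F(D)$, a relation $\sum_i(y_i\otimes1)w_i=0$ with $y_i\in D$ implies $\sum_iy_i\otimes\rho(z)^i=0$ in $D\otimes_F(D\otimes H^*)$. So $w_0,\dots,w_{n-1}$ are left linearly independent over $D$, and their matrix of coordinates has a right inverse. Applying $\rho$ to this matrix, we see that the vectors $w_i'=(\rho\otimes\id)(w_i)$, for $i<n$, are left linearly independent over $D\otimes H^*\otimes1$.

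We have two relations
\[
\sum_{i=0}^n(\rho(c_i)\otimes1)w_i'=0\qquad\text{and}\qquad\sum_{i=0}^n(c_i\otimes1\otimes1)w_i'=0.
\]
The first is the image of $\sum(c_i\otimes 1)w_i=0$ under $\rho\otimes\id$. For the second, apply $\id\otimes\Delta$ to $f(\rho(z))=0$, multiply on the left by $\rho(b_\alpha)\otimes1$, and use that $c_i$ is central. As $c_n=1$, subtracting gives $\rho(c_i)=c_i\otimes1$ for all $i$. Thus $f\in K[t]$, and applying $\id\otimes\epsilon$ gives $f(z)=0$.

Every element of $F$ therefore has degree at most $N$ over $K$. By the assumption on the characteristic, $F/K$ is separable, and the primitive element theorem gives $[F:K]\leq N$.
\end{proof}

Let $L_a$ denote left multiplication by $a$ on $D$, and let $\tr(a)\in K$ be its trace over $K$. The invariance of this trace is an observation of Linchenko \cite{Lin}.

\begin{lemma}\label{lem:trace}
The form $\tr(ab)$ is nondegenerate, and $\tr((h\cdot a)b)=\tr(a(S(h)\cdot b))$.
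\end{lemma}

\begin{proof}
We have $\tr=d\operatorname{Tr}_{F/K}\circ\operatorname{Trd}$, where $\operatorname{Trd}$ is the reduced trace, so the form is nondegenerate. As operators on $D$,
\begin{equation}\label{eq:conj}
L_{h\cdot a}=\sum h_{(1)}L_aS(h_{(2)}).
\end{equation}
Since $S^2=\id$, we have $\sum S(h_{(2)})h_{(1)}=\epsilon(h)$, and so $\tr(h\cdot a)=\epsilon(h)\tr(a)$. Now use
\begin{equation}\label{eq:move}
(h\cdot a)b=\sum h_{(1)}\cdot\big(a(S(h_{(2)})\cdot b)\big).\qedhere
\end{equation}
\end{proof}

\subsection{Constant idempotents}

The next lemma is an equivariant form of the open orbit argument for separable algebras \cite{Gab}. Playing a rigidity statement against the absence of zero divisors is an idea taken from \cite{EW1}.

\begin{lemma}\label{lem:rigid}
Let $\Omega$ be an algebraic closure of $K$. There is a finite-dimensional semisimple $H$-module algebra $A$ over $\kk$ such that $D\otimes_K\Omega\cong A\otimes\Omega$ as $H$-module algebras over $\Omega$.
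\end{lemma}

\begin{proof}
Choose $K$-bases $\{a_j\}$ and $\{b_j\}$ of $D$ with $\tr(b_ia_j)=\delta_{ij}$, and let $e=\sum a_j\otimes b_j$. Then $\sum ya_j\otimes b_j=\sum a_j\otimes b_jy$ for all $y\in D$. Also $\sum a_jb_j=1$, because $\sum\tr(b_jya_j)$ is the trace of $L_y$. By Lemma \ref{lem:trace},
\[
\sum(h_{(1)}\cdot a_j)\tr\big((h_{(2)}\cdot b_j)y\big)=\sum h_{(1)}S(h_{(2)})\cdot y=\epsilon(h)y,
\]
so $e$ is $H$-invariant. Consequently every $H$-linear Hochschild $2$-cocycle $g$ of $D\otimes_K\Omega$ is the coboundary of an $H$-linear map, namely $y\mapsto\sum a_jg(b_j,y)$.

As $H$ is semisimple, $D\otimes_K\Omega\cong W\otimes\Omega$ for some $H$-module $W$ over $\kk$. Let $X\subseteq\Hom_H(W\otimes W,W)$ be the $\kk$-scheme of associative products, and let $\mu\in X(\Omega)$ be the product of $D\otimes_K\Omega$. The group of $H$-module automorphisms of $W$ acts on $X$. The tangent space of $X$ at $\mu$ consists of the $H$-linear $2$-cocycles, and the image of the differential of the orbit map consists of the coboundaries of $H$-linear maps. These spaces coincide, so the orbit of $\mu$ has dimension at least that of the tangent space. It therefore contains a nonempty open subset of $X(\Omega)$.

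Since $\kk$ is algebraically closed, $X(\kk)$ is dense in $X(\Omega)$, so the orbit contains a $\kk$-point. This point defines $A$. It is unital and semisimple because $A\otimes\Omega$ is.
\end{proof}

\begin{proposition}\label{prop:idempotents}
Suppose that the action on $D$ is inner-faithful. The algebra map
\[
\theta:F\otimes_KF\to D\otimes H^*,\qquad z\otimes z'\mapsto(z\otimes1)\rho(z'),
\]
sends each idempotent to an element $1\otimes e$, where $e$ is a central idempotent of $H^*$.
\end{proposition}

\begin{proof}
Identify $D\otimes_K\Omega$ with $A\otimes\Omega$. Its center $F\otimes_K\Omega$ is spanned by the primitive central idempotents $p_1,\dots,p_s$, and these lie in $A$. After extending scalars to $\Omega$, an idempotent $\eta\in F\otimes_KF$ is a sum of some of the $p_i\otimes p_j$. So $\theta(\eta)$ is a sum of terms $(p_i\otimes1)\rho(p_j)\in A\otimes H^*$. Thus $\theta(\eta)\in(D\cap A)\otimes H^*$.

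Now $D\cap A$ is a finite-dimensional $\kk$-algebra without zero divisors, so it equals $\kk$. Hence $\theta(\eta)=1\otimes e$. This element commutes with $\rho(D)$, so $e$ commutes with all coefficients of the action. It is central by Lemma \ref{lem:IF}.
\end{proof}

\section{Quantum tori at roots of unity}\label{sec:roots}

This section is devoted to the following case of Theorem \ref{thm:monomial}.

\begin{theorem}\label{thm:roots}
Assume Hypothesis \ref{hyp}, and let $q$ have finite order. Then the conclusion of Theorem \ref{thm:monomial} holds for every inner-faithful action of $H$ on $T_q$.
\end{theorem}

Write $T=T_q$ and $D=D_q$, and let $Z$ be the center of $T$. The action extends to $D$ by Theorem \ref{thm:SV}. We keep the notation $F$ and $K$ of Section \ref{sec:division}, and set $R=Z\cap K$.

For $z\in Z$ the element $\rho(z)\in T\otimes H^*$ is integral over the normal domain $Z$, so its minimal polynomial lies in $Z[t]$. By Lemma \ref{lem:finite} this polynomial lies in $R[t]$, and $z$ is integral over $R$. It follows that $R$ is a finitely generated normal domain with fraction field $K$, and that $Z$ is a finite $R$-module.

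\subsection{The Galois closure of the center}

\begin{lemma}\label{lem:ramification}
All primes of $Z$ over a given height one prime $\fp$ of $R$ have the same ramification index.
\end{lemma}

\begin{proof}
Localize $R$, $Z$ and $T$ at $\fp$, keeping the same letters. The localized $T$ is still $H$-stable. Let $\fP_1,\dots,\fP_s$ be the maximal ideals of the Dedekind domain $Z$, and write $\fp Z=\prod\fP_i^{r_i}$. Since $[F:K]\leq N$, the extension is tame, and its different is $\prod\fP_i^{r_i-1}$. The reduced trace form of an Azumaya algebra is perfect and $d$ is a unit, so
\[
T^\sharp:=\{a\in D:\tr(aT)\subseteq R\}=\prod\fP_i^{1-r_i}\,T.
\]
By Lemma \ref{lem:trace}, $T^\sharp$ is $H$-stable. Hence so is $J=\fp T^\sharp=\prod\fP_i\,T$. With $r=\max r_i$, so is the ideal
\[
I=\fp^{-1}J^r=\prod\fP_i^{r-r_i}\,T.
\]

Suppose that $r=r_1>r_2$, and choose $z\in I\cap Z$ outside $\fP_1$. Then $\rho(z)\in I\otimes H^*\subseteq\fP_2T\otimes H^*$. So the characteristic polynomial of $\rho(z)$, acting on the free $Z$-module $T\otimes H^*$, is a power of $t$ modulo $\fP_2$. The same is then true of the minimal polynomial $f$. But $f\in R[t]$, so $f$ is a power of $t$ modulo $\fp$. Now $f(z)=0$ forces $z\in\fP_1$, a contradiction.
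\end{proof}

Let $F'$ be a Galois closure of $F/K$, let $\Gamma=\Gal(F'/K)$, and let $Z'$ be the integral closure of $R$ in $F'$. The group $\Gamma$ acts faithfully on the $K$-embeddings of $F$ in $F'$. There are at most $N$ of these, so $|\Gamma|$ is invertible in $\kk$.

\begin{lemma}\label{lem:torus}
The ring $Z'$ is the group algebra, with basis $\{y^m\}$, of a lattice $M'$ that contains $M_0$ with index $[F':F]$. Moreover $y^m\in\kk^\times x^m$ for $m\in M_0$.
\end{lemma}

\begin{proof}
The inertia group in $\Gamma$ of a height one prime of $Z'$ is cyclic, by tameness. The sizes of its orbits on the embeddings of $F$ are the ramification indices in Lemma \ref{lem:ramification}, so they are all equal. A cyclic group that acts faithfully with orbits of equal size acts freely. Thus each such inertia group meets $\Gal(F'/F)$ trivially, and $Z'$ is unramified over $Z$ in codimension one.

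As $Z$ is regular and $Z'$ is normal, $Z'$ is \'etale over $Z$ by purity of the branch locus \cite[Expos\'e X, 3.1]{SGA}. A connected \'etale Galois cover of a torus, of degree invertible in $\kk$, is an isogeny of tori \cite{BS}. This is the assertion.
\end{proof}

Each $\gamma\in\Gamma$ permutes the units of $Z'$, so $\gamma(y^m)=\lambda_\gamma(m)y^{\sigma_\gamma m}$ for some character $\lambda_\gamma$ of $M'$ and some $\sigma_\gamma\in\GL(M')$. Let
\[
\Phi=\{\sigma_\gamma:\gamma\in\Gamma\}\subseteq\GL(M\otimes\QQ),\qquad M_1=|\Gamma|\,M'\subseteq M_0 .
\]
Let $E\subseteq F$ be the field generated over $\kk$ by the $x^m$ with $m\in M_1$. If $\sigma_\gamma=1$, then $\lambda_\gamma^{|\Gamma|}=1$, so $\gamma$ is trivial on $E$. Hence the action of $\Gamma$ on $E$ factors through a faithful action of $\Phi$, with $E^\Phi=E\cap K$.

\subsection{The grading}

\begin{lemma}\label{lem:semilinear}
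There is a grading of $H$ by $\Phi$ such that $h\cdot(za)=\sigma(z)(h\cdot a)$ for all $h\in H_\sigma$, $z\in E$ and $a\in D$.
\end{lemma}

\begin{proof}
Since $E/E^\Phi$ is Galois, $E\otimes_{E^\Phi}E$ contains orthogonal idempotents $\eta_\sigma$ with sum $1$ such that $(1\otimes z)\eta_\sigma=(\sigma(z)\otimes1)\eta_\sigma$. Map them to $F\otimes_KF$ and apply Proposition \ref{prop:idempotents}. We obtain orthogonal central idempotents $e_\sigma\in H^*$ with sum $1$ such that
\begin{equation}\label{eq:onE}
\rho(z)=\sum_{\sigma\in\Phi}\sigma(z)\otimes e_\sigma\qquad\text{for }z\in E.
\end{equation}
Coassociativity of $\rho$ and the linear independence of field automorphisms give \eqref{eq:grading}.

By \eqref{eq:grading}, the $\sigma$ with $e_\sigma\neq0$ form a subgroup $\Phi'$. By \eqref{eq:onE}, $E^{\Phi'}\subseteq E\cap K=E^\Phi$, so $\Phi'=\Phi$. Thus the $e_\sigma$ define a grading. The stated formula follows from \eqref{eq:onE} and $\rho(za)=\rho(z)\rho(a)$.
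\end{proof}

\subsection{Valuations}

For generic $v$ and $\sigma\in\Phi$, let $\sigma v$ be the generic map $m\mapsto v(\sigma^{-1}m)$. Then $(\sigma v)(\sigma(z))=v(z)$ for $z\in E$.

\begin{proposition}\label{prop:valuation}
For every generic $v$, $h\in H_\sigma$ and $a\in D$, we have $(\sigma v)(h\cdot a)\geq v(a)$.
\end{proposition}

\begin{proof}
Let $\ell=[M:M_1]$, which is invertible in $\kk$. We have $D=\bigoplus Ex^m$, with $m$ running over representatives of $M/M_1$. Let $\pi:D\to E$ be the projection onto the summand $E$. Nonzero elements of different summands have different values. So for each generic $v$ we have $v(\pi(a))\geq v(a)$, with equality if $v(a)\in v(M_1)$.

The element $\ell\pi(a)$ is the trace of $L_a$ over $E$. If an operator $\alpha$ is $\sigma$-semilinear and $\beta$ is $\sigma^{-1}$-semilinear, then the trace of $\alpha\beta$ is $\sigma$ applied to the trace of $\beta\alpha$. So \eqref{eq:conj} and Lemma \ref{lem:semilinear} give $\pi(h\cdot a)=\epsilon(h)\sigma(\pi(a))$ for $h\in H_\sigma$. By \eqref{eq:move},
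\begin{equation}\label{eq:pi}
\pi((h\cdot a)b)=\sigma\big(\pi(a(S(h)\cdot b))\big)\qquad\text{for }h\in H_\sigma.
\end{equation}

For generic $v$ define
\[
w_v(a)=\min\{(\sigma v)(h\cdot a):\sigma\in\Phi,\ h\in H_\sigma\}.
\]
The minimum is attained on a basis of $H$. We must show that $w_v(a)\geq v(a)$. The following properties come, in turn, from $1\in H_1$, from the fact that each $H_\sigma$ is a subcoalgebra, and from $H_\tau H_\sigma\subseteq H_{\tau\sigma}$:
\[
w_v(a)\leq v(a),\qquad w_v(ab)\geq w_v(a)+w_v(b),\qquad w_{\sigma v}(h\cdot a)\geq w_v(a)\ \text{ for }h\in H_\sigma.
\]

Let $a\neq0$, and choose $\sigma$ and $h\in H_\sigma$ attaining the minimum. Put $b=h\cdot a$ and $v'=\sigma v$. Then $w_{v'}(b)\geq w_v(a)=v'(b)$. Since $v'(b^\ell)\in v'(M_1)$, we have $v'(\pi(b^\ell))=\ell v'(b)$. Apply \eqref{eq:pi} to $b^\ell=(h\cdot a)b^{\ell-1}$, and recall that $S(h)\in H_{\sigma^{-1}}$. This gives
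\begin{align*}
\ell v'(b)&=v\big(\pi(a(S(h)\cdot b^{\ell-1}))\big)\\
&\geq v(a)+v(S(h)\cdot b^{\ell-1})\\
&\geq v(a)+w_{v'}(b^{\ell-1})\\
&\geq v(a)+(\ell-1)v'(b).
\end{align*}
Hence $w_v(a)=v'(b)\geq v(a)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:roots}]
Let $h\in H_\sigma$, and suppose that $x^{m'}$ occurs in $h\cdot x^m\in T$. Proposition \ref{prop:valuation}, applied to $v$ and to $-v$, gives $v(\sigma^{-1}m')=v(m)$. So $m'=\sigma m$. Since $H_\sigma\cdot x^m\neq0$, we conclude that $\sigma m\in M$ and $H_\sigma\cdot x^m=\kk x^{\sigma m}$. In particular $\Phi\subseteq\GL(M)$.
\end{proof}

\section{Reduction modulo $p$}\label{sec:modp}

From now on $\kk$ has characteristic zero. We follow \cite{CEW}, using an ultrafilter to keep track of the primes that must be discarded.

Consider all ring homomorphisms $\varphi$ from a finitely generated subring of $\kk$ to the algebraic closure $\kk_\varphi$ of a finite prime field. Every finite subset of $\kk$ lies in the domain of some $\varphi$. So there is an ultrafilter on the set of all $\varphi$ for which each element of $\kk$ lies in the domain of almost all $\varphi$. Then $\kk$ embeds in the ultraproduct $\widetilde\kk$ of the fields $\kk_\varphi$. An object described by finitely many scalars has a reduction for almost all $\varphi$, and any finite list of polynomial equations and inequations between those scalars is preserved for almost all $\varphi$.

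In particular, a semisimple Hopf algebra $H$ has reductions $H_\varphi$. Almost all of them satisfy Hypothesis \ref{hyp}, since an integral of counit $1$, the identity $S^2=\id$, and the scalar $1/N!$ can all be reduced. The torus $T=T_q$ has reductions $T_\varphi$. Their parameters are roots of unity, as are all nonzero elements of $\kk_\varphi$. Fix a basis $m_1,\dots,m_n$ of $M$ and put $x_i=x^{m_i}$.

\begin{proof}[Proof of Theorem \ref{thm:monomial}]
The algebra $T$ is finitely presented on the $x_i^{\pm1}$, and the coaction axioms can be checked on these generators. So for almost all $\varphi$, reducing the elements $\rho(x_i^{\pm1})$ defines an action of $H_\varphi$ on $T_\varphi$. By Lemma \ref{lem:IF}, finitely many products of coefficients form a basis of $H^*$. This persists for almost all $\varphi$, so almost all of the reduced actions are inner-faithful.

Theorem \ref{thm:roots} now gives finite groups $\Phi_\varphi\subseteq\GL(M)$ and central idempotents $e_{\sigma,\varphi}\in H_\varphi^*$. For $\sigma\in\Phi_\varphi$, the monomial $x^{\sigma m_i}$ is one of the finitely many that occur in $\rho(x_i)$. Hence there are only finitely many possibilities for $\Phi_\varphi$, and one group $\Phi$ occurs for almost all $\varphi$.

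For $\sigma\in\Phi$, the family $(e_{\sigma,\varphi})_\varphi$ defines a nonzero central idempotent $e_\sigma$ of $H^*\otimes\widetilde\kk$. It lies in $H^*$, because $H^*$ is a product of matrix algebras over $\kk$. The $e_\sigma$ are orthogonal, have sum $1$, and satisfy \eqref{eq:grading}, since these statements hold for almost all $\varphi$. For the same reason, $\rho(x^m)(1\otimes e_\sigma)\in x^{\sigma m}\otimes H^*$ for each $m$. Thus $H_\sigma\cdot x^m\subseteq\kk x^{\sigma m}$, and equality holds because the left side is nonzero.
\end{proof}

For the division ring $D=D_q$ we adapt the proof of \cite[Proposition 4.4]{CEW}. Let $D_\varphi$ be the quotient division ring of $T_\varphi$.

\begin{lemma}\label{lem:reduceD}
If a semisimple Hopf algebra $H$ acts inner-faithfully on $D$, then $H_\varphi$ acts inner-faithfully on $D_\varphi$ for almost all $\varphi$.
\end{lemma}

\begin{proof}
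The embedding of $T$ in the ultraproduct of the $T_\varphi$ extends to an embedding of $D$ in the ultraproduct of the $D_\varphi$. So any finite list of identities in $D\otimes H^*$ can be reduced.

Choose a finite-dimensional inner-faithful $H$-submodule of $D$ containing the $x_i^{\pm1}$. Choose a basis $y_j=a_js^{-1}$ of it, with $a_j,s\in T$, and write $\rho(y_j)=\sum_ly_l\otimes c_{lj}$. We use the same letters for the reductions. For almost all $\varphi$, the $y_j$ remain linearly independent, their span contains the $x_i^{\pm1}$, and the $c_{lj}$ generate $H_\varphi^*$. Moreover, reducing the $\rho(x_i^{\pm1})$ defines an algebra map $\rho_\varphi:T_\varphi\to D_\varphi\otimes H_\varphi^*$ such that $\rho_\varphi(s)$ is invertible and
\[
\rho_\varphi(a_j)=\Big(\sum_ly_l\otimes c_{lj}\Big)\rho_\varphi(s).
\]

Let $Z_\varphi$ be the center of $T_\varphi$, and let $\nu\in Z_\varphi$ be the reduced norm of $s$. We claim that $\rho_\varphi(\nu)$ is invertible. Let $C$ be the subalgebra of $D_\varphi\otimes H_\varphi^*$ generated by $\rho_\varphi(Z_\varphi)$ and the center of $D_\varphi$. Since $T_\varphi$ is Azumaya, $C\rho_\varphi(T_\varphi)\cong C\otimes_{Z_\varphi}T_\varphi$. This algebra is finite-dimensional over the center of $D_\varphi$, so it contains the inverse of $\rho_\varphi(s)$. The reduced norm of $\rho_\varphi(s)$ in it is $\rho_\varphi(\nu)$, which proves the claim.

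So $\rho_\varphi$ extends to $T_\varphi[\nu^{-1}]$. This ring contains $s^{-1}$, and $\rho_\varphi(y_j)=\sum_ly_l\otimes c_{lj}$. The subalgebra generated by the $y_j$ is therefore an inner-faithful $H_\varphi$-module algebra. It contains $T_\varphi$, so its classical quotient ring is $D_\varphi$, and Theorem \ref{thm:SV} applies.
\end{proof}

\section{The Hopf algebras that act on quantum tori}\label{sec:classification}

By Theorem \ref{thm:monomial}, an inner-faithful action of a semisimple Hopf algebra on $T_q$ has the form
\begin{equation}\label{eq:u}
\rho(x^m)=\sum_{\sigma\in\Phi}x^{\sigma m}\otimes u_\sigma(m),
\end{equation}
where $u_\sigma(m)$ is a unit of the algebra $e_\sigma H^*$. By Lemma \ref{lem:IF}, the $u_\sigma(m)$ with $\sigma$ fixed generate $e_\sigma H^*$.

\subsection{Constructing actions}

We take a suitable basis of the regular module $V$ and look for relations in $V\otimes V$. For $H_{2n^2}$ and a two-dimensional $V$, this is the computation in \cite[Section 3]{FKMW}.

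\begin{proposition}\label{prop:construct}
Let $H$ have a grading by $\Phi$ in which $H_1$ is the group algebra of an abelian group. Then $H$ acts faithfully on a skew polynomial ring in $\dim H$ variables whose parameters are roots of unity, and the action extends to the quantum torus obtained by inverting the variables.
\end{proposition}

\begin{proof}
Write $H_1=\kk^Q$, where $Q$ is a finite abelian group, and let $p_a$ $(a\in Q)$ be its primitive idempotents. Since $H$ is strongly graded, each $H_\sigma$ is an invertible $H_1$-bimodule. So $H_\sigma=t_\sigma H_1$ for a unit $t_\sigma$ of $H$, and conjugation by $t_\sigma$ permutes the $p_a$. As $H_\sigma$ is a subcoalgebra,
\[
\Delta(t_\sigma)=\sum_{a,b\in Q}\omega_\sigma(a,b)\,t_\sigma p_a\otimes t_\sigma p_b
\]
for some scalars $\omega_\sigma(a,b)$. These are nonzero because $\Delta(t_\sigma)$ is a unit, and coassociativity says that $\omega_\sigma$ is a $2$-cocycle. Hence $\beta_\sigma(a,b)=\omega_\sigma(b,a)/\omega_\sigma(a,b)$ is a bicharacter of $Q$, and its values are roots of unity.

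The regular module $V=H$ has the basis $x_i=t_\sigma p_a$, indexed by $i=(\sigma,a)\in\Phi\times Q$. Each $x_i$ is fixed by exactly one of the idempotents $p_b$, say by $p_{|i|}$. The group $\Phi$ acts freely on the index set by $\tau(\sigma,a)=(\tau\sigma,a)$, and $t_\tau x_i$ is a nonzero multiple of $x_{\tau i}$.

For $i\neq j$ and $\lambda\in\kk^\times$, put
\[
r_{ij}(\lambda)=x_i\otimes x_j-\lambda\,x_j\otimes x_i .
\]
Because $Q$ is abelian, the line spanned by $r_{ij}(\lambda)$ is stable under $H_1$. The formula for $\Delta(t_\tau)$ shows that
\[
t_\tau\cdot r_{ij}(\lambda)\in\kk^\times\,r_{\tau i,\tau j}\big(\lambda\beta_\tau(|i|,|j|)\big).
\]

Choose one unordered pair $\{i,j\}$ in each $\Phi$-orbit of such pairs. Its stabilizer has order at most two. If the stabilizer is trivial, take $\lambda=1$. If it is generated by an involution $\tau$, take $\lambda$ with $\lambda^2\beta_\tau(|i|,|j|)=1$. Then the line spanned by $r_{ij}(\lambda)$ is also stable under $H_\tau$, and $t_\sigma\cdot r_{ij}(\lambda)$ is proportional to $t_{\sigma\tau}\cdot r_{ij}(\lambda)$ for every $\sigma$.

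In both cases, the submodule generated by $r_{ij}(\lambda)$ is spanned by one element $r_{i'j'}(q_{i'j'})$ for each pair $\{i',j'\}$ in the orbit, and each $q_{i'j'}$ is a root of unity. The quotient $B$ of the tensor algebra of $V$ by all of these submodules is a skew polynomial ring and an $H$-module algebra. The action is faithful because $B$ contains $V$.

Since $H_\sigma$ is a subcoalgebra and $H_\sigma x_i=\kk x_{\sigma i}$, the product $w$ of all the variables spans an $H$-submodule of $B$. The corresponding character is a grouplike element of $H^*$, so it has finite order, and some power $w^\ell$ is invariant. Extend the action to the quotient division ring by Theorem \ref{thm:SV}. Then $w^{-\ell}$ is invariant, so the quantum torus $\sum_{j\geq0}Bw^{-\ell j}$ is $H$-stable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:whichH}]
Assume (1). By \eqref{eq:u}, the Hopf algebra $H_1^*=e_1H^*$ coacts on $T_q$ by $x^m\mapsto x^m\otimes u_1(m)$. So each $u_1(m)$ is grouplike, and $u_1(m)u_1(m')=u_1(m+m')$. These elements generate $H_1^*$, which is therefore the group algebra of a finite abelian group. The same is then true of $H_1$, and (2) holds.

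Proposition \ref{prop:construct} shows that (2) implies (4), and (4) implies (1) trivially.

Finally, gradings of $H$ are the same as faithful gradings of the fusion category of finite-dimensional $H$-comodules. For $V$ simple, $V\otimes V^*$ lies in the trivial component of every grading, so (2) implies (3). By \cite[Theorem 3.5]{GN}, there is a grading whose trivial component is generated by the summands of the comodules $V\otimes V^*$. For this grading, (3) implies (2).
\end{proof}

\begin{corollary}\label{cor:examples}
\leavevmode
\begin{enumerate}
\item The Hopf algebra $\kk^G$ acts inner-faithfully on a quantum torus if and only if $G$ is nilpotent of class at most two. In particular, Conjecture \ref{conj} fails for $\kk^{S_3}$.
\item Every $H_{2n^2}$ acts faithfully on a quantum torus.
\item For $m\geq3$, neither $\cA_{4m}$ nor $\cB_{4m}$ acts inner-faithfully on a quantum torus.
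\end{enumerate}
\end{corollary}

\begin{proof}
(1) The gradings of $\kk^G$ correspond to the central Hopf subalgebras of $\kk G$, that is, to the central subgroups $C$ of $G$. For such a grading $H_1^*=\kk[G/C]$. So condition (2) of Theorem \ref{thm:whichH} asks for a central subgroup with abelian quotient.

(2) In the notation of \cite[Section 3]{FKMW}, take $H_1=\kk[\ZZ_n\times\ZZ_n]$, and let the other component be $H_1z$.

(3) Both Hopf algebras are generated by involutions $s_\pm$ and a central grouplike involution $a$. With $f_0=(1+a)/2$ and $f_1=(1-a)/2$,
\[
\Delta(s_\pm)=s_\pm\otimes f_0s_\pm+s_\mp\otimes f_1s_\pm,\qquad S(s_\pm)=f_0s_\pm+f_1s_\mp .
\]
The element $w=s_+s_-$ has order $m$ in $f_0H$ \cite{Mas}. The four elements $f_is_\pm$ span a simple subcoalgebra that is stable under $S$. In any grading it lies in a single component $H_\sigma$, and $\sigma=\sigma^{-1}$. So $w\in H_1$. Now
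\[
\Delta(w)=w\otimes f_0w+w^{-1}\otimes f_1w .
\]
If $H_1$ were cocommutative, then multiplying $\Delta(w)$ and its flip by $f_1\otimes f_0$ would give $f_0w=f_0w^{-1}$. This is impossible for $m\geq3$.
\end{proof}

\subsection{Actions on a given torus}

\begin{proof}[Proof of Theorem \ref{thm:whichq}]
Let a semisimple Hopf algebra $H$ act inner-faithfully on $T_q$. Apply \eqref{eq:u} to the relation $x^mx^{m'}=q(m,m')x^{m'}x^m$ and multiply by $1\otimes e_\sigma$. This gives
\[
q^\sigma(m,m')\,u_\sigma(m)u_\sigma(m')=q(m,m')\,u_\sigma(m')u_\sigma(m).
\]
Taking determinants in a representation of $e_\sigma H^*$ shows that $q^\sigma/q$ has finite order. If $q^\sigma=q$ for all $\sigma\in\Phi$, then $H^*$ is commutative, and $H$ is a group algebra. This proves necessity.

Conversely, let $\Phi$ be generated by an element as in the statement. Write $\kk^\times=\mu_\infty\times U$, where $\mu_\infty$ is the group of roots of unity and $U$ is uniquely divisible. Factor $q=q'q''$ accordingly. Then $q''$ is $\Phi$-invariant, and so is its square root $c''$ with values in $U$. Choose a bicharacter $c'$ of finite order $\ell$ with $c'(m,m')/c'(m',m)=q'(m,m')$, and use $c=c'c''$ to define the multiplication of $T_q$. For $\sigma\in\Phi$, the formula
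\[
\gamma_\sigma(m,m')=c(m,m')/c(\sigma m,\sigma m')
\]
defines a bicharacter of $Q=M/\ell M$, and $\gamma_{\sigma\tau}(a,b)=\gamma_\sigma(\tau a,\tau b)\gamma_\tau(a,b)$.

Let $\mathcal K$ have the basis $u_\sigma(a)$, for $\sigma\in\Phi$ and $a\in Q$, with
\begin{gather*}
u_\sigma(a)u_\tau(b)=\delta_{\sigma,\tau}\,\gamma_\sigma(a,b)\,u_\sigma(a+b),\\
\Delta(u_\upsilon(a))=\sum_{\sigma\tau=\upsilon}u_\sigma(\tau a)\otimes u_\tau(a),\qquad\epsilon(u_\sigma(a))=\delta_{\sigma,1}.
\end{gather*}
The identity for $\gamma_{\sigma\tau}$ makes $\Delta$ multiplicative. The antipode sends $u_\sigma(a)$ to the inverse of $u_{\sigma^{-1}}(\sigma a)$ in the summand indexed by $\sigma^{-1}$. As an algebra, $\mathcal K$ is a product of twisted group algebras. So $\mathcal K$ and $H=\mathcal K^*$ are semisimple Hopf algebras.

Formula \eqref{eq:u} defines a coaction of $\mathcal K$ on $T_q$, and it is an algebra map by the definition of $\gamma_\sigma$. Each class in $Q$ contains some $m$ with trivial stabilizer in $\Phi$, so every $u_\sigma(a)$ is a coefficient. Thus $H$ acts faithfully. Since $\gamma_\sigma(a,b)/\gamma_\sigma(b,a)=(q/q^\sigma)(a,b)$, the algebra $\mathcal K$ is not commutative, and $H$ is not a group algebra.
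\end{proof}

\begin{remark}
In rank two, $q^\sigma=q^{\det\sigma}$. So the quantum torus with relation $xy=\lambda yx$ has an inner-faithful action of a semisimple Hopf algebra other than a group algebra exactly when $\lambda$ is a root of unity and $\lambda\neq\pm1$. In particular, none of the non-cocommutative actions on $\kk_{-1}[x,y]$ in \cite{FKMW} extends to the torus obtained by inverting $x$ and $y$.
\end{remark}

\section{Quotient division rings}\label{sec:fractions}

An action of $\kk^G$ on a division algebra $D$ is a decomposition $D=\bigoplus_{g\in G}D_g$ with $D_gD_h\subseteq D_{gh}$. The $g$ with $D_g\neq0$ form a subgroup, so the action is inner-faithful exactly when every $D_g$ is nonzero.

The first half of the next proof uses leading terms, in the manner of Amitsur's construction of noncrossed products \cite{Ami}. The second half is a version of \cite[Lemmas 2.3 and 2.5]{CE}.

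\begin{proof}[Proof of Theorem \ref{thm:fractions}]
By Lemma \ref{lem:reduceD}, we may replace $\kk$ by an algebraically closed field of characteristic greater than $|G|$ and assume that $q$ has finite order. Put $D=D_q$. The identity component $D_1$ is a division algebra satisfying a polynomial identity, so it is finite-dimensional over its center $L$. Conjugation by nonzero homogeneous elements defines an action of $G$ on $L$.

We first show that the commutator subgroup $G'$ acts trivially on $L$. Fix a generic $v$. Given $g\in G'$, choose $u\in D_g$ that is a product of commutators of nonzero homogeneous elements. Commutators in $T_q^\times$ are scalars, so $\lt(u)\in\kk^\times$. Hence $\lt(uzu^{-1})=\lt(z)$ for all $z\in D^\times$. If $g$ acted nontrivially on $L$, then, as $|G|$ is invertible in $\kk$, there would be $z\in L^\times$ and a scalar $\zeta\neq1$ with $uzu^{-1}=\zeta z$. This contradicts the equality of leading terms.

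By the Skolem--Noether theorem, each $D_g$ with $g\in G'$ now contains a nonzero element that centralizes $D_1$. These elements form a group $W$, and the degree map $W\to G'$ is surjective with central kernel $L^\times$. The center of $W$ has finite index, so its commutator subgroup $W'$ is finite by Schur's theorem. An element of finite order in $D^\times$ is algebraic over $\kk$ and so lies in $\kk$. Therefore $W'\subseteq D_1$, and $G'$ is abelian.

The commutator subgroup of $S_4$ is $A_4$, which is not abelian.
\end{proof}

\begin{remark}\label{rem:table}
By Theorem \ref{thm:SV}, the Hopf algebra $\kk^{S_4}$ also has no inner-faithful action on a skew polynomial ring, whether or not some of the variables are inverted.

On the other hand, every dihedral group grades $\kk\langle u,v\rangle/(u^2-v^2)\cong\kk_{-1}[x,y]$, with $u$ and $v$ in the degrees of two generating reflections. The Hopf algebras $\cA_{4m}$ and $\cB_{4m}$, for $m\geq3$, act inner-faithfully on algebras isomorphic to skew polynomial rings in two or three variables \cite[Theorem 0.2]{FKMW}. So these Hopf algebras, and $\kk^{S_3}$, act inner-faithfully on some $D_q$. This completes the table in the introduction.
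\end{remark}

\begin{remark}
Semisimplicity is needed in Theorem \ref{thm:monomial}. Sweedler's four-dimensional Hopf algebra acts inner-faithfully on $\kk[x^{\pm1}]$ through the automorphism $x\mapsto-x$ and the skew derivation $f\mapsto(f(x)-f(-x))/2x$, which sends $x$ to $1$. However, Lemma \ref{lem:IF} shows that an inner-faithful action restricts to an inner-faithful action of each Hopf subalgebra. So if a finite-dimensional Hopf algebra acts inner-faithfully on a quantum torus, then all of its semisimple Hopf subalgebras satisfy the conditions of Theorem \ref{thm:whichH}.
\end{remark}

Theorem \ref{thm:fractions} gives only a necessary condition, and we do not know the analog of Theorem \ref{thm:whichH} for the division rings $D_q$.

\begin{question}
Does $\kk^G$ act inner-faithfully on some $D_q$ for every finite metabelian group $G$?
\end{question}

\begin{thebibliography}{99}

\bibitem{Ami} S.~A. Amitsur, \emph{On central division algebras}, Israel J. Math. \textbf{12} (1972), 408--420.

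\bibitem{Art} V.~A. Artamonov, \emph{Actions of pointed Hopf algebras on quantum torus}, Ann. Univ. Ferrara Sez. VII \textbf{51} (2005), 29--60.

\bibitem{BS} M. Brion and T. Szamuely, \emph{Prime-to-$p$ \'etale covers of algebraic groups and homogeneous spaces}, Bull. Lond. Math. Soc. \textbf{45} (2013), 602--612.

\bibitem{CE} J. Cuadra and P. Etingof, \emph{Finite dimensional Hopf actions on central division algebras}, Int. Math. Res. Not. (2017), no.~5, 1562--1577.

\bibitem{CEW} J. Cuadra, P. Etingof, and C. Walton, \emph{Semisimple Hopf actions on Weyl algebras}, Adv. Math. \textbf{282} (2015), 47--55.

\bibitem{Eti} P. Etingof, \emph{Galois bimodules and integrality of PI comodule algebras over invariants}, J. Noncommut. Geom. \textbf{9} (2015), 567--602.

\bibitem{EN} P. Etingof and C. Negron, \emph{Pointed Hopf actions on central simple division algebras}, Transform. Groups \textbf{27} (2022), 471--495.

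\bibitem{EW1} P. Etingof and C. Walton, \emph{Semisimple Hopf actions on commutative domains}, Adv. Math. \textbf{251} (2014), 47--61.

\bibitem{EW2} P. Etingof and C. Walton, \emph{Finite dimensional Hopf actions on algebraic quantizations}, Algebra Number Theory \textbf{10} (2016), 2287--2310.

\bibitem{FKMW} L. Ferraro, E. Kirkman, W.~F. Moore, and R. Won, \emph{Three infinite families of reflection Hopf algebras}, J. Pure Appl. Algebra \textbf{224} (2020), 106315.

\bibitem{Gab} P. Gabriel, \emph{Finite representation type is open}, Representations of algebras, Lecture Notes in Math., vol.~488, Springer, 1975, pp.~132--155.

\bibitem{GN} S. Gelaki and D. Nikshych, \emph{Nilpotent fusion categories}, Adv. Math. \textbf{217} (2008), 1053--1071.

\bibitem{SGA} A. Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental (SGA 1)}, Lecture Notes in Math., vol.~224, Springer, 1971.

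\bibitem{LR1} R.~G. Larson and D.~E. Radford, \emph{Finite dimensional cosemisimple Hopf algebras in characteristic $0$ are semisimple}, J. Algebra \textbf{117} (1988), 267--289.

\bibitem{LR2} R.~G. Larson and D.~E. Radford, \emph{Semisimple cosemisimple Hopf algebras}, Amer. J. Math. \textbf{110} (1988), 187--195.

\bibitem{Lin} V. Linchenko, \emph{Nilpotent subsets of Hopf module algebras}, Groups, rings, Lie and Hopf algebras, Kluwer, 2003, pp.~121--127.

\bibitem{Mas} A. Masuoka, \emph{Cocycle deformations and Galois objects for some cosemisimple Hopf algebras of finite dimension}, Contemp. Math. \textbf{267} (2000), 195--214.

\bibitem{Pan} D. Pansera, \emph{A class of semisimple Hopf algebras acting on quantum polynomial algebras}, arXiv:1710.02729.

\bibitem{PQ} D.~S. Passman and D. Quinn, \emph{Burnside's theorem for Hopf algebras}, Proc. Amer. Math. Soc. \textbf{123} (1995), 327--333.

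\bibitem{SV} S. Skryabin and F. Van Oystaeyen, \emph{The Goldie theorem for $H$-module algebras}, J. Algebra \textbf{305} (2006), 292--320.

\end{thebibliography}

\end{document}
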